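\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cro}{\operatorname{cr}}

\title[The inverse problem for dimension spectra]
{The inverse problem for dimension spectra of almost additive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C45; Secondary: 37D35, 28A80.}
\keywords{Multifractal analysis, almost additive potential, weak concavity,
cross-ratio distortion, conformal repeller.}

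\begin{document}

\begin{abstract}
We determine which functions are Hausdorff dimension spectra of almost
additive potentials, or of Birkhoff averages of continuous functions, on a
mixing subshift of finite type endowed with a weak Gibbs metric. Barral and
Qu showed that these spectra are weakly concave. That property turns out not
to be sufficient. The exact condition, for potentials with values in $\R^d$,
is that an explicit distortion be finite. This distortion equals $1$ exactly
for concave functions, and it is the infimum of the ratio of the extreme
Lyapunov exponents over the systems realizing the spectrum. For $d=1$ the
condition is a bound on the cross-ratio distortion of the two branches of the
spectrum. We also characterize the spectra arising from H\"older metrics, and
we realize both classes on conformal repellers in one dimension. On any smooth
conformal repeller whose Lyapunov exponent is not constant, the spectrum of a
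typical continuous function is nowhere concave.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $X$, and let $\M$
be its set of invariant probability measures. A sequence
$\Phi=(\phi_n)_{n\ge1}$ of continuous maps $X\to\R^d$ is an \emph{almost
additive potential} when
$$
\sup_{n,p\ge1}\|\phi_{n+p}-\phi_n-\phi_p\circ T^n\|_\infty<\infty .
$$
The Birkhoff sums $S_n\varphi$ of a continuous map $\varphi$ are the basic
example. The limit $\Phi_*(\mu)=\lim_n\frac1n\int\phi_n\,d\mu$ defines a
continuous affine map on $\M$, with range $L_\Phi$. The \emph{dimension
spectrum} of $\Phi$ is the function
$$
\D_\Phi(\alpha)=\dim_H\Big\{x\in X:\ \lim_{n\to\infty}
\frac{\phi_n(x)}{n}=\alpha\Big\},\qquad\alpha\in L_\Phi .
$$
For mixing conformal repellers and their symbolic models it is given by
\begin{equation}\label{cvp}
\D_\Phi(\alpha)=\max\Big\{\frac{h(\mu)}{\chi(\mu)}:\ \mu\in\M,\
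\Phi_*(\mu)=\alpha\Big\},
\end{equation}
where $h$ is the entropy and $\chi$ the Lyapunov exponent. This was proved in
increasing generality in \cite{FFW,BS,BSS,FLW,BD}, and by Barral and Qu
\cite{BQ} with no regularity assumption beyond continuity. The formula
raises a natural question:
\begin{center}
\emph{which functions are dimension spectra?}
\end{center}

If $\chi$ is constant, $\D_\Phi$ is a multiple of the entropy spectrum and
is concave. This case is now understood. Following work of Kucherenko and
Quas on pressure functions \cite{KQ}, Hou, Lin and Tian \cite{HLT} proved that
on a transitive subshift of finite type every non-negative, upper
semi-continuous, concave function with the right maximum, attained at a
single point, is an entropy spectrum. If $\chi$ is not constant, concavity may
fail \cite{BS,IK}, and there may be many inflection points \cite{JPV}. The
general description of the shape found in \cite{BQ} is \emph{weak concavity},
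a property lying between concavity and quasi-concavity. As far as we know,
no converse has been obtained.

We answer the question for every $d$. For $d=1$ the answer is as follows. Let
$D\not\equiv0$ be continuous, non-negative and unimodal on a compact interval,
and locally Lipschitz in its interior. On each of the two open branches where
$D$ is below its maximum, consider the cross-ratio distortion
\begin{equation}\label{cr}
\cro(\alpha,\beta)=\frac{(D(\beta)-D(\alpha))^2}
{(\beta-\alpha)^2\,D'(\alpha)D'(\beta)} .
\end{equation}
Then $D$ is a dimension spectrum if and only if $D'$ does not vanish on the
branches and there is a constant $C$ such that
\begin{equation}\label{crit}
\sum_{i=1}^n|\log\cro(\alpha_{i-1},\alpha_i)|\le
C+\log\frac{D'(\alpha_0)}{D'(\alpha_n)}
\end{equation}
for all points of differentiability $\alpha_0,\dots,\alpha_n$ which lie on one
branch and move towards the maximum. Bounds on sums of this kind are familiar
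from Denjoy theory for circle maps \cite{HS}. In general the criterion is
$\kappa(D)<\infty$ for a distortion $\kappa$ defined in
Section~\ref{distortion}. A quantitative form of it near the maximum
characterizes the spectra of smooth systems.

Here are some consequences. There are weakly concave functions, of class
$C^{1+\theta}$ for all $\theta<1$, which are not spectra. Every non-negative
$C^2$ function on an interval, with maximum in $(0,1)$ and whose only critical
point is a non-degenerate maximum, is the spectrum of a continuous function on
an affine cookie-cutter with two branches. On each hyperbolic Julia set,
apart from those of the power maps, some spectrum is $C^1$ and nowhere twice
differentiable, and the typical spectrum is concave on no interval.

Section~\ref{statements} contains the definitions and the results on
subshifts, and Section~\ref{geometric} the geometric results. The proofs
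occupy Sections~\ref{bodies}--\ref{geoproofs}.

\section{Definitions, and main results on subshifts of finite type}
\label{statements}

\subsection{Definitions}
Let $(\Sigma_A,T)$ be a one-sided, topologically mixing subshift of finite
type with more than one point. As in \cite{BQ}, fix a real almost additive
potential $\Psi=(\psi_n)$ such that $\max\psi_1+C<0$, where $C$ bounds
$|\psi_{n+p}-\psi_n-\psi_p\circ T^n|$. For instance, one can take the Birkhoff
sums of a negative continuous function. The \emph{weak Gibbs metric} $d_\Psi$
is the ultrametric in which two distinct points, whose longest common prefix
$u$ has length $n$, are at distance $\sup_{[u]}e^{\psi_n}$. We call
$(\Sigma_A,T,d_\Psi)$ a \emph{system}, and we put
$$
\chi=-\Psi_*,\qquad \chi_{\min}=\min_\M\chi,\qquad \chi_{\max}=\max_\M\chi,
\qquad\delta=\dim_H\Sigma_A .
$$
The system is \emph{smooth} if $\psi_n=S_n\psi$ with $\psi$ H\"older for the
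standard metric. It is \emph{homogeneous} if $\chi_{\min}=\chi_{\max}$. We use
the following result.

\begin{theorem}[\cite{BQ}]\label{BQ}
For every system and every almost additive $\Phi$, the level set of $\alpha$ is
non-empty exactly when $\alpha\in L_\Phi$, and then \eqref{cvp} holds.
Moreover $\delta=\max_\M h/\chi$.
\end{theorem}

When $\phi_n=S_n\varphi$ we write $L_\varphi$ and $\D_\varphi$.

\subsection{Admissible functions; distortion}\label{distortion}
Throughout, $L\subset\R^d$ is a compact convex set with non-empty interior.
This is no restriction, since a spectrum can be studied in the affine hull of
its domain. A function $D:L\to[0,\infty)$ is \emph{a spectrum} of a system if
$L=L_\Phi$ and $D=\D_\Phi$ for some almost additive $\Phi$.

Following \cite{BQ}, $D$ is \emph{weakly concave} if for some $C\ge1$ any two
points $\alpha,\beta\in L$ can be given weights
$\gamma_1,\gamma_2\in[C^{-1},C]$ such that
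$$
D\Big(\frac{\lambda\gamma_1\alpha+(1-\lambda)\gamma_2\beta}
{\lambda\gamma_1+(1-\lambda)\gamma_2}\Big)\ge\lambda D(\alpha)+(1-\lambda)D(\beta)
\qquad(0\le\lambda\le1).
$$
We start from a larger class. Say that $D$ is \emph{admissible} if it is upper
semi-continuous, quasi-concave, locally Lipschitz in $\inte L$, continuous on
each segment of $L$, and not identically zero. Write $D_*=\max D$, and let
$G=G(D)$ be the set of points of $\inte L$ at which $D$ is differentiable. By
Rademacher's theorem $G$ is dense in $L$. Quasi-concavity gives
\begin{equation}\label{qc}
\nabla D(\alpha)\cdot(\beta-\alpha)\ge0\qquad\text{if }\alpha\in G
\text{ and }D(\beta)\ge D(\alpha).
\end{equation}
For $\alpha,\beta\in G$ with $D(\alpha)<D(\beta)$ define, with $1/0=\infty$,
$$
R(\alpha,\beta)=\max\Big\{
\frac{D(\beta)-D(\alpha)}{\nabla D(\alpha)\cdot(\beta-\alpha)},\
\frac{\nabla D(\beta)\cdot(\beta-\alpha)}{D(\beta)-D(\alpha)}\Big\}\in(0,\infty].
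$$
A \emph{chain} is a sequence $\alpha_0,\dots,\alpha_n$ in $G$, $n\ge0$, along
which $D$ increases strictly. Its \emph{product} is
$\prod_{i=1}^nR(\alpha_{i-1},\alpha_i)$, which is $1$ if $n=0$. For
$0\le s<D_*$, let $\kappa_s(D)$ be the supremum of the products of the chains
with $D(\alpha_0)\ge s$. Finally put
$$
\kappa(D)=\kappa_0(D),\qquad
N(D)=\sup_{0\le s<D_*}\frac{\log\kappa_s(D)}{\sqrt{D_*-s}} .
$$
We call $\kappa(D)$ the \emph{distortion} of $D$. We shall see that
$\kappa(D)=1$ if and only if $D$ is concave.

\subsection{Main results on topologically mixing subshifts of finite type}

\begin{theorem}[\bf Characterization of the spectra]\label{main}
Fix $(\Sigma_A,T)$ and $D:L\to[0,\infty)$. The following are equivalent.
\begin{enumerate}
\item $D$ is a spectrum of $(\Sigma_A,T,d_\Psi)$ for some $\Psi$.
\item $D=\D_\varphi$ for a continuous $\varphi:\Sigma_A\to\R^d$ and the metric
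defined by a negative continuous function.
\item $D$ is admissible and $\kappa(D)<\infty$.
\end{enumerate}
In this case $\kappa(D)$ is the infimum of $\chi_{\max}/\chi_{\min}$ over all
the systems of which $D$ is a spectrum.
\end{theorem}

\begin{theorem}[\bf Smooth systems]\label{smooth}
A function $D$ is a spectrum of some smooth system if and only if it is
admissible, attains its maximum at a single point, and satisfies
$N(D)<\infty$. In this case $D=\D_\varphi$ for a continuous $\varphi$ on the
full shift on two symbols, with a metric given by two constant contraction
ratios.
\end{theorem}

\begin{theorem}[\bf A prescribed system]\label{fixed}
Fix a smooth system which is not homogeneous. Each of its spectra attains the
maximum $\delta$ at a single point. There are constants
$0<N_1\le N_2<\infty$, depending only on the system, such that for every $d$
and every admissible $D$ attaining the maximum $\delta$ at a single point:
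\begin{enumerate}
\item if $N(D)\le N_1$, then $D=\D_\varphi$ for some continuous $\varphi$;
\item if $D$ is a spectrum of the system, then $N(D)\le N_2$.
\end{enumerate}
\end{theorem}

Let now $d=1$ and $L=[l_0,l_1]$. An admissible $D$ attains its maximum on an
interval $[m_0,m_1]$. Its \emph{branches} are the possibly empty intervals
$I^-=(l_0,m_0)$ and $I^+=(m_1,l_1)$.

\begin{theorem}[\bf The cross-ratio criterion]\label{one}
Let $d=1$ and let $D$ be admissible. Then $\kappa(D)<\infty$ if and only if
$D'\ne0$ on $G\cap(I^-\cup I^+)$ and there are constants $C=C^\pm$ such that
\eqref{crit} holds for all chains in $I^\pm$. The least non-negative such
constants satisfy
$$
\max(C^-,C^+)\le2\log\kappa(D)\le C^-+C^+ .
$$
Moreover, a spectrum has finite non-zero one-sided derivatives at each point
of its branches, and these agree outside a countable set.
\end{theorem}

\begin{theorem}[\bf Typical spectra]\label{typical}
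Fix a system which is not homogeneous. For all $\varphi$ in a residual subset
of $C(\Sigma_A,\R)$, the function $\D_\varphi$ is not concave on any
non-degenerate interval on which it is not identically $\delta$. For a smooth
system it is thus concave on no non-degenerate interval.
\end{theorem}

\begin{remark}
(1) The proofs rest on Proposition~\ref{realization}, which realizes a joint
entropy spectrum one of whose potentials is given in advance. When that
potential is constant, this is the realization theorem of \cite{HLT}. The idea
of using Lazar's selection theorem in this context is also found in
\cite{HLT}, where it is applied once, to a compact family of ergodic measures
constructed beforehand. Here it is applied repeatedly, with finitely many
ergodic measures at each step, and this is what allows $\Psi$ to be prescribed.

(2) Constructing weights as suprema over chains is a device borrowed from the
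theorems of Rockafellar \cite{Ro} and Afriat \cite{Af}. It is close in spirit
to Fenchel's study of concavifiable functions \cite{Fe}. Inverse problems for
the spectra of general measures are solved in \cite{Ba}, and typical spectra
in a homogeneous system are studied in \cite{BMM}.

(3) Theorems~\ref{main}, \ref{smooth} and \ref{one} are exact. For a single
prescribed system, the two conditions of Theorem~\ref{fixed} match only up to
the value of the constant. The potentials that we construct are continuous.
They cannot be H\"older in general, since H\"older potentials on smooth systems
have analytic spectra \cite{BS}.
\end{remark}

\section{Geometric results}\label{geometric}

\subsection{Conformal repellers}
Let $(J,g)$ be an infinite, topologically mixing $C^1$ conformal repeller, and
put $\chi(\mu)=\int\log\|Dg\|\,d\mu$. Theorem~\ref{BQ} holds for $(J,g)$
\cite{BQ}. (The formula is stated there on the Markov coding. The coding map
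is finite-to-one, so it maps invariant measures onto invariant measures and
preserves entropy.) From now on we also call $(J,g)$ a \emph{system}. It is
\emph{smooth} if $g$ is $C^{1+\eps}$ for some $\eps>0$.

\begin{theorem}\label{geo}
Let $D$ be admissible.
\begin{enumerate}
\item Suppose $D_*\le1$. Then $D$ is a spectrum of a $C^1$ conformal repeller
if and only if $\kappa(D)<\infty$. One can take a $C^1$ expanding circle map
if $D_*=1$, and a $C^1$ cookie-cutter with two branches if $D_*<1$.
\item Suppose $D_*<1$. Then $D$ is a spectrum of a smooth conformal repeller if
and only if it attains its maximum at a single point and $N(D)<\infty$. One
can take an affine cookie-cutter with two branches.
\item Theorems~\ref{fixed} and \ref{typical} hold for conformal repellers.
\end{enumerate}
In \textup{(1)} and \textup{(2)} the potential can be taken to be the Birkhoff
sums of a continuous map.
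\end{theorem}

By Zdunik's theorem \cite{Zd}, the Julia set of a hyperbolic rational map is
homogeneous only if the map is conjugate to $z^{\pm n}$. So
Theorem~\ref{geo}(3) applies to all other hyperbolic Julia sets.

\subsection{Application to the shape of the spectra}

\begin{corollary}\label{shapes}
\begin{enumerate}
\item There is an increasing weakly concave function on $[0,1]$, of class
$C^{1+\theta}$ for every $\theta<1$, which is not a spectrum of any system.
\item Every smooth system which is not homogeneous has a spectrum on $[0,1]$
which is $C^1$ and nowhere twice differentiable. For every $n$, it also carries
a H\"older function whose spectrum has at least $n$ inflection points.
\item Let $D\ge0$ be $C^2$ near $L$, and suppose that for each $\alpha\in L$
its Hessian is negative definite on $\nabla D(\alpha)^\perp$. Then $D$ is a
spectrum of a smooth system, and of an affine cookie-cutter with two branches
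if $D_*<1$.
\end{enumerate}
\end{corollary}

\section{Bodies and weights}\label{bodies}

Apart from \eqref{cvp} and the thermodynamic formalism of H\"older potentials,
we use three properties. They hold for both kinds of systems, and the proofs
below treat the two kinds together.

\smallskip
\noindent{\bf (P1)} $\M$ is a metrizable Choquet simplex whose extreme points
are the ergodic measures. The function $h$ is affine, bounded, upper
semi-continuous and not identically zero. The function $\chi$ is affine,
continuous and positive.

\noindent{\bf (P2)} If $\mu\in\M$ and $0\le y\le h(\mu)$, there are ergodic
measures $\nu_n\to\mu$ with $h(\nu_n)\to y$.

\noindent{\bf (P3)} Every continuous affine map $a:\M\to\R^d$ has the form
$a(\mu)=\int\varphi\,d\mu$ with $\varphi$ continuous
\cite[Proposition 6]{Ph}.
\smallskip

For (P2), periodic measures are dense \cite{Si}, so mixing $\mu$ with nearby
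periodic measures gives measures of entropy $y$ close to $\mu$. These are in
turn approximated, together with their entropy, by ergodic measures
\cite{EKW}. On a repeller one projects from the coding. In (P3), replacing
$\varphi$ by $S_n\varphi/n$ for large $n$, we can make $\|\varphi\|_\infty$
arbitrarily close to $\|a\|_\infty$, and we can make $\varphi$ positive if $a$
is real and positive.

A \emph{body} is a non-empty compact convex set
$K\subset\R^d\times(0,\infty)\times[0,\infty)$ such that $(\beta,c,y)\in K$ and
$0\le y'\le y$ imply $(\beta,c,y')\in K$. The body \emph{generated} by a
compact set is the convex hull of this set and of its projection to $\{y=0\}$.
The \emph{profile} of $K$ is the function
$$
D_K(\beta)=\max\{y/c:\ (\beta,c,y)\in K\},
$$
defined on the projection $L_K$ of $K$ to $\R^d$. By (P1), each continuous
affine map $a:\M\to\R^d$ defines a body
$$
K(a)=\{(a(\mu),\chi(\mu),y):\ \mu\in\M,\ 0\le y\le h(\mu)\}.
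$$
Formula \eqref{cvp} says that $\D_\Phi$ is the profile of $K(\Phi_*)$.

\begin{lemma}\label{profile}
Let $K$ be a body with $\inte L_K\neq\emptyset$ and $D=D_K\not\equiv0$. Then $D$
is admissible. If $\alpha\in G(D)$ and $(\alpha,w,wD(\alpha))\in K$, then every
$(\beta,c,y)\in K$ satisfies
\begin{equation}\label{support}
y-D(\alpha)c\le w\,\nabla D(\alpha)\cdot(\beta-\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Upper semi-continuity follows from compactness. Let $\alpha$ be any point of
$L_K$, and let $(\alpha,w,wD(\alpha))$ and $(\beta,c,y)$ belong to $K$. By
convexity, for $0\le\theta\le1$,
\begin{equation}\label{segment}
D(\alpha+\theta(\beta-\alpha))\ge
D(\alpha)+\theta\,\frac{y-D(\alpha)c}{(1-\theta)w+\theta c}.
\end{equation}
If $\alpha\in G(D)$, differentiating at $\theta=0$ gives \eqref{support}. Taking
$y=cD(\beta)$ shows that $D$ is quasi-concave. It also gives
\begin{equation}\label{lip}
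D(\alpha+\theta(\beta-\alpha))\ge D(\alpha)-\theta D_*\,
\frac{\max_Kc}{\min_Kc}\qquad(\alpha,\beta\in L_K).
\end{equation}
Hence $D$ is lower semi-continuous on segments. If $\alpha$ is at distance at
least $r$ from $\partial L_K$, any $\alpha'\in L_K$ can be written as
$\alpha+\theta(\beta-\alpha)$ with $\beta\in L_K$ and
$\theta\le|\alpha'-\alpha|/r$. So \eqref{lip} also shows that $D$ is locally
Lipschitz in the interior.
\end{proof}

Let $D:L\to[0,\infty)$ be admissible and $G'\subset G$. Given a \emph{weight}
$w:G'\to(0,\infty)$, put $x_\alpha=(\alpha,w(\alpha),w(\alpha)D(\alpha))$ for
$\alpha\in G'$. Let $\Pi_\alpha$ be the half-space defined by \eqref{support}
with $w=w(\alpha)$.

\begin{lemma}\label{weights}
\begin{enumerate}
\item One has $x_\beta\in\Pi_\alpha$ for all $\alpha,\beta\in G'$ if and only if
\begin{equation}\label{Rw}
R(\alpha,\beta)\le\frac{w(\alpha)}{w(\beta)}\qquad\text{whenever }
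\alpha,\beta\in G',\ D(\alpha)<D(\beta).
\end{equation}
\item Suppose that $G'$ is dense in $L$. Let $K$ be a body with $L_K\subset L$
which contains every $x_\alpha$ and lies in every $\Pi_\alpha$. Then $L_K=L$ and
$D_K=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relation $x_\beta\in\Pi_\alpha$ reads
$$
w(\beta)(D(\beta)-D(\alpha))\le w(\alpha)\nabla D(\alpha)\cdot(\beta-\alpha).
$$
If $D(\alpha)=D(\beta)$ it holds by \eqref{qc}. If $D(\alpha)<D(\beta)$, it says
that the first entry in the definition of $R(\alpha,\beta)$ is at most
$w(\alpha)/w(\beta)$, while $x_\alpha\in\Pi_\beta$ says the same of the second
entry.

(2) The compact set $L_K$ contains $G'$, so it equals $L$. For $\alpha\in G'$,
the relations $x_\alpha\in K\subset\Pi_\alpha$ give $D_K(\alpha)=D(\alpha)$. Both
functions are admissible. They therefore agree on $\inte L$ by continuity, and
on $\partial L$ by continuity along segments.
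\end{proof}

For a system and $0\le s<\delta$, let $\chi^-(s)$ and $\chi^+(s)$ be the
minimum and the maximum of $\chi$ on the compact set
$\{\mu:h(\mu)\ge s\chi(\mu)\}$.

\begin{proposition}\label{necessary}
Every spectrum $D$ of a system is admissible, and
$\kappa_s(D)\le\chi^+(s)/\chi^-(s)$ for $0\le s<\delta$. In particular
$\kappa(D)\le\chi_{\max}/\chi_{\min}$.
\end{proposition}

\begin{proof}
For $\alpha\in G$, let $w(\alpha)=\chi(\mu)$, where $\mu$ attains the maximum in
\eqref{cvp}. Lemmas~\ref{profile} and \ref{weights}(1) give admissibility and
\eqref{Rw}. So the product of a chain is at most $w(\alpha_0)/w(\alpha_n)$. If
$D(\alpha_0)\ge s$, both weights lie in $[\chi^-(s),\chi^+(s)]$.
\end{proof}

Conversely, suppose that $\kappa(D)<\infty$. For $\alpha\in G$, let $k(\alpha)$
be the supremum of the products of the chains starting at $\alpha$. Then
$k(\alpha)=1$ if $D(\alpha)=D_*$, and otherwise
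\begin{equation}\label{k}
1\le k(\alpha)\le\kappa_{D(\alpha)}(D),\qquad
R(\alpha,\beta)\le\frac{k(\alpha)}{k(\beta)}\quad\text{if }D(\alpha)<D(\beta).
\end{equation}
Thus \eqref{Rw} holds for the product of $k$ with any positive non-increasing
function of $D$.

If $D$ is concave then $R\le1$, so $\kappa(D)=1$. If $\kappa(D)=1$ then
$k\equiv1$, and Lemma~\ref{weights} shows that $D$ is the profile of a body
contained in $\{c=1\}$. So $D$ is concave.

\section{Realization of bodies over a prescribed exponent}

In this section $\chi$ is any positive continuous affine function on $\M$, and
we assume only (P1) and (P2). Put $H(c)=\max\{h(\mu):\chi(\mu)=c\}$. This
function is concave and upper semi-continuous, hence continuous, on
$[\chi_{\min},\chi_{\max}]$. Define
$$
Z=\{(c,y):\ \chi_{\min}\le c\le\chi_{\max},\ 0\le y\le H(c)\}.
$$
Let $\Omega$ be the set of $(c,y)\in Z$ with $y<H(c)$ and
$\chi_{\min}<c<\chi_{\max}$, the last condition being dropped if $\chi$ is
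constant. A convex combination of points of $Z$ which gives positive weight to
a point of $\Omega$ lies in $\Omega$. For a body $K$ and $z\in\R^2$, write
$K_z=\{u\in\R^d:(u,z)\in K\}$. The projection of $K(a)$ to $\R^2$ is always $Z$.

\begin{proposition}\label{realization}
Let $K$ be a body whose projection to $\R^2$ is $Z$. Suppose that $K_z$ is a
single point for each $z\in Z\setminus\Omega$. Then $K=K(a)$ for some
continuous affine map $a:\M\to\R^d$.
\end{proposition}

Let $F$ be a map from $\M$ to the non-empty closed convex subsets of $\R^d$. It
is \emph{lower semi-continuous} if $\{\mu:F(\mu)\cap U\ne\emptyset\}$ is open
for each open $U$. It is \emph{affine} if
$\lambda F(\mu)+(1-\lambda)F(\nu)\subset F(\lambda\mu+(1-\lambda)\nu)$ for
$0<\lambda<1$. By a \emph{selection} we mean a continuous affine map $a$ with
$a(\mu)\in F(\mu)$ for all $\mu$. Lazar's theorem \cite[Theorem 3.1]{La} states
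that every affine lower semi-continuous $F$ on a Choquet simplex has a
selection.

\begin{lemma}\label{select}
Let $a$ be a selection of an affine lower semi-continuous map $F$. Let
$\nu_1,\dots,\nu_m$ be distinct ergodic measures, and let $v_i\in F(\nu_i)$
satisfy $|v_i-a(\nu_i)|<r$. Then $F$ has a selection $a'$ with
$\|a'-a\|_\infty\le r$ and $a'(\nu_i)=v_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $F'(\mu)$ be the closure of the intersection of $F(\mu)$ with the open ball
$B(a(\mu),r)$. This set is non-empty, and $F'$ is affine and lower
semi-continuous. Replace $F'(\nu_i)$ by $\{v_i\}$. The map remains lower
semi-continuous because it has been reduced at finitely many points only. It
remains affine because these points are extreme. Now apply Lazar's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realization}]
{\bf Step 1:} {\it The map $z\mapsto K_z$ is continuous on $Z$ in the Hausdorff
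metric.} It is upper semi-continuous by compactness, hence continuous wherever
$K_z$ is a point. Near $z\in\Omega$, the set $Z$ coincides with a plane, a
half-plane, a line or a half-line. So there is $r>0$ such that each $z'\in Z$
near $z$ can be written as $(1-\theta)z+\theta z''$, with $z''\in Z$ and
$\theta=|z'-z|/r$. Then $K_{z'}\supset(1-\theta)K_z+\theta K_{z''}$, which gives
lower semi-continuity at $z$.

{\bf Step 2:} {\it Selections.} Put $z(\mu)=(\chi(\mu),h(\mu))$ and
$F(\mu)=K_{z(\mu)}$. The map $F$ is affine because $K$ is convex. If
$\mu_n\to\mu$, set
$$
y_n=\min\{\max(h(\mu_n),h(\mu)),\,H(\chi(\mu_n))\}.
$$
Then $y_n\ge h(\mu_n)$, and $y_n\to h(\mu)$ because $h$ is upper
semi-continuous and $H$ is continuous. Hence
$F(\mu_n)\supset K_{(\chi(\mu_n),y_n)}$, and these sets converge to $F(\mu)$ by
Step 1. So $F$ is lower semi-continuous and has a selection. Every selection
$a$ satisfies $K(a)\subset K$. Put
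$$
e(a)=\sup\{\dist(u,K(a)_z):\ (u,z)\in K\}.
$$
Then $|e(a)-e(a')|\le\|a-a'\|_\infty$, and $e(a)=0$ implies $K(a)=K$.

{\bf Step 3:} {\it For each selection $a$ and each $\eps>0$, there is a
selection $a'$ with $\|a'-a\|_\infty\le e(a)+\eps$ and $e(a')\le\eps$.}
Fibers of diameter less than $\eps$ are harmless. Consider therefore the set
$K^\eps=\{(u,z)\in K:\operatorname{diam}K_z\ge\eps\}$, which is compact and lies
over $\Omega$.

Given $x=(u,c,y)\in K^\eps$, use Step 1 to choose two points
$x^\pm=(u^\pm,c^\pm,y^\pm)\in K$ over $\Omega$ with $|u^\pm-u|<\eps/2$,
$y^\pm>y$ and $c^-<c<c^+$. (If $\chi$ is constant, take $c^\pm=c$.) For
$\eta_x>0$ small enough, the following holds. If a body $K'\subset K$ contains
points within $\eta_x$ of $x^-$ and of $x^+$, then $\dist(u',K'_{z'})\le\eps$
for all $(u',z')\in K$ within $\eta_x$ of $x$. Indeed, one takes a point on the
segment joining these two points which has the required coordinate $c$, and
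then lowers its last coordinate.

Cover $K^\eps$ by finitely many of the balls $B(x,\eta_x)$. We obtain a number
$\eta>0$ and points $x_i=(u_i,c_i,y_i)\in K$, $1\le i\le m$, lying over
$\Omega$, such that $e(a')\le\eps$ whenever $a'$ is a selection and $K(a')$
meets each $B(x_i,\eta)$. After moving the $x_i$ slightly by means of Step 1
and reducing $\eta$, we may assume that the $y_i$ are distinct.

By definition of $e(a)$ there are $\mu_i\in\M$ with $\chi(\mu_i)=c_i$,
$h(\mu_i)\ge y_i$ and $|a(\mu_i)-u_i|\le e(a)$. By (P2) there are ergodic $\nu_i$
with $z(\nu_i)$ arbitrarily close to $(c_i,y_i)$ and $a(\nu_i)$ arbitrarily
close to $a(\mu_i)$. They can be taken distinct, since the $y_i$ are. By Step 1
we can then choose $v_i\in F(\nu_i)$ with $(v_i,z(\nu_i))\in B(x_i,\eta)$ and
$|v_i-a(\nu_i)|<e(a)+\eps$. Lemma~\ref{select} provides $a'$.

{\bf Step 4.} Apply Step 3 successively with $\eps=2^{-n}$. The resulting
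selections converge uniformly to a selection $a$ with $e(a)=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The implication (2)$\Rightarrow$(1) is clear. Proposition~\ref{necessary} gives
(1)$\Rightarrow$(3) and the bound $\kappa(D)\le\chi_{\max}/\chi_{\min}$. What
remains follows from Theorem~\ref{BQ} and the next statement.

\begin{proposition}\label{free}
Let $(X,T)$ be a mixing subshift of finite type or conformal repeller as above.
Let $D$ be admissible with $\kappa(D)<\infty$, and let $\eps>0$. There are
continuous maps $\varphi:X\to\R^d$ and $\psi:X\to(-\infty,0)$ such that $D$ is
the profile of the body
$$
\Big\{\Big(\int\varphi\,d\mu,\,-\int\psi\,d\mu,\,y\Big):\ \mu\in\M,\
0\le y\le h(\mu)\Big\},
$$
and $\max c/\min c\le\kappa(D)e^{2\eps D_*}$ on this body.
\end{proposition}

\begin{proof}
Take the weight $w=ke^{-\eps D}$ on $G$. It satisfies \eqref{Rw} and takes its
values in $[e^{-\eps D_*},\kappa(D)]$. The closure $S$ of
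$\{x_\alpha:\alpha\in G\}$ lies in all the $\Pi_\alpha$. We first add one point
to $S$, so that the last coordinate has a unique maximum.

Choose $(\beta,c,cs)\in S$ with maximal last coordinate. Then $s>0$, and this
point is the limit of some sequence $x_{\beta_n}$. Fix $\alpha\in G$ and put
$Y=w(\alpha)\nabla D(\alpha)\cdot(\beta-\alpha)$. Since $S\subset\Pi_\alpha$, we
have $Y\ge c(s-D(\alpha))$. If $D(\alpha)\le s/2$ we have more. For large $n$,
\eqref{k} gives
$$
w(\alpha)\nabla D(\alpha)\cdot(\beta_n-\alpha)\ge
e^{\eps(D(\beta_n)-D(\alpha))}\,w(\beta_n)\,(D(\beta_n)-D(\alpha)),
$$
so that $Y\ge\rho c(s-D(\alpha))$, where $\rho=e^{\eps s/2}>1$. Consequently
$$
\rho cD(\alpha)+Y\ge
\begin{cases}
\rho cs&\text{if }D(\alpha)\le s/2,\\
cs+(\rho-1)cs/2&\text{if }D(\alpha)\ge s/2.
\end{cases}
$$
So the point $x^*=(\beta,\rho c,(1+\rho)cs/2)$ lies in every $\Pi_\alpha$. Let $K$
be the body generated by $S\cup\{x^*\}$. Its profile is $D$ by
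Lemma~\ref{weights}. The coordinate $y$ attains its maximum on $K$ at $x^*$
only, and $\max_Kc/\min_Kc\le\kappa(D)e^{2\eps D_*}$.

Multiplying both $c$ and $y$ by a constant changes neither the profile nor this
ratio. So we may assume that $\max_Ky=\max_\M h$. Now apply
Proposition~\ref{realization} in dimension $d+1$, with $\chi\equiv1$, to the
body $\{((\beta,c),1,y):(\beta,c,y)\in K\}$. Here $Z\setminus\Omega$ is the
single point $(1,\max h)$, and the fiber over it is a point. We obtain
continuous affine maps $a:\M\to\R^d$ and $b:\M\to(0,\infty)$ with
$K=\{(a(\mu),b(\mu),y):0\le y\le h(\mu)\}$. By (P3), $a$ is represented by a
continuous $\varphi$, and $b$ by a positive continuous function $-\psi$.
\end{proof}

\section{Proofs of Theorems~\ref{fixed} and \ref{smooth}}

\subsection{Proof of Theorem~\ref{fixed}}
Put $P(s)=\max_\M(h-s\chi)$, so that $P(\delta)=0$. We use the following
classical facts \cite{Ru,PU}. Since the system is smooth, the maximum is
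attained at a unique measure $\mu_s$, the function $P$ is real analytic, and
$P'(s)=-\chi(\mu_s)$. Since the system is not homogeneous, $P''>0$.

The measure $\mu_\delta$ is the only one with $h=\delta\chi$. Hence a spectrum
attains the value $\delta$ only at $\Phi_*(\mu_\delta)$.

{\bf Step 1:} {\it The constants.} Put $c_0=\chi(\mu_\delta)$, which lies in
$(\chi_{\min},\chi_{\max})$, and
$$
\bar\chi(s)=\frac{P(s)}{\delta-s}\qquad(0\le s<\delta).
$$
This is the mean of $-P'$ on $[s,\delta]$. So $\bar\chi$ is continuous and
decreasing, and $\bar\chi(s)=c_0+O(\delta-s)$. Since
$h(\mu_s)-s\chi(\mu_s)=P(s)>0$, we have
\begin{equation}\label{order}
c_0<\bar\chi(s)<-P'(s)\le\chi^+(s).
\end{equation}
From $H(-P'(s))=P(s)-sP'(s)$ we see that $H$ is analytic near $c_0$, with
$H(c_0)=\delta c_0$, $H'(c_0)=\delta$ and $H''(c_0)=-1/P''(\delta)$. As
$[\chi^-(s),\chi^+(s)]=\{c:H(c)\ge sc\}$, it follows that
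$$
\chi^\pm(s)=c_0\pm(1+o(1))\sqrt{2c_0P''(\delta)(\delta-s)}\qquad(s\to\delta).
$$
Together with \eqref{order}, this shows that the numbers
\begin{equation}\label{N12}
N_1=\frac12\inf_{0\le s<\delta}\frac{\log(\chi^+(s)/\bar\chi(s))}{\sqrt{\delta-s}},
\qquad
N_2=\sup_{0\le s<\delta}\frac{\log(\chi^+(s)/\chi^-(s))}{\sqrt{\delta-s}}
\end{equation}
satisfy $0<N_1\le N_2<\infty$. Assertion (2) now follows from
Proposition~\ref{necessary}.

{\bf Step 2:} {\it A body with profile $D$.} Assume $N(D)\le N_1$, and let
$\alpha_*$ be the point where $D=\delta$. On $G'=G\setminus\{\alpha_*\}$ take
the weight $w(\alpha)=\bar\chi(D(\alpha))\,k(\alpha)$, which satisfies
\eqref{Rw}. With $s=D(\alpha)$, \eqref{k} and \eqref{N12} give
\begin{equation}\label{range}
\bar\chi(s)\le w(\alpha)\le\sqrt{\bar\chi(s)\chi^+(s)} .
\end{equation}
Let $S$ be the closure of $\{x_\alpha:\alpha\in G'\}$, and let $K$ be the body
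generated by $S\cup(\{\alpha_*\}\times Z)$.

We check that $\{\alpha_*\}\times Z\subset\Pi_\alpha$ for each $\alpha\in G'$.
Since $D$ is admissible, there are $\beta_n\in G$ with $\beta_n\to\alpha_*$ and
$D(\beta_n)\to\delta$. Passing to the limit in $R(\alpha,\beta_n)\le k(\alpha)$
gives $\delta-s\le k(\alpha)\nabla D(\alpha)\cdot(\alpha_*-\alpha)$, where
$s=D(\alpha)$. So for all $(c,y)\in Z$,
$$
y-sc\le P(s)=\bar\chi(s)(\delta-s)\le
w(\alpha)\nabla D(\alpha)\cdot(\alpha_*-\alpha),
$$
as required. Lemma~\ref{weights} now gives $D_K=D$.

{\bf Step 3:} {\it Realization.} By \eqref{order} and \eqref{range}, the point
$(w(\alpha),sw(\alpha))$ lies on the segment from $(c_0,sc_0)$ to
$(\chi^+(s),s\chi^+(s))$, which is contained in $Z$. Hence $K$ projects onto
$Z$.

Let $(\beta,c,cs)\in S$. If $s=\delta$, then $\beta=\alpha_*$ by upper
semi-continuity of $D$. If $s<\delta$, then \eqref{range} and the upper
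semi-continuity of $\chi^+$ give $c_0<c<\chi^+(s)$. In that case $(c,cs)$ is
interior to the segment above. The endpoint $(c_0,sc_0)$ belongs to $\Omega$,
so $(c,cs)$ and $(c,0)$ belong to $\Omega$ too.

Thus $K$ is the convex hull of $\{\alpha_*\}\times Z$ and of points lying over
$\Omega$. It follows that $K_z=\{\alpha_*\}$ for $z\in Z\setminus\Omega$. By
Proposition~\ref{realization} and (P3), $D=\D_\varphi$ for a continuous
$\varphi$. \qed

\subsection{Proof of Theorem~\ref{smooth}}
On a smooth system the measure with $h=\delta\chi$ is unique, so a spectrum
attains its maximum at a single point. It has $N(D)=0$ in the homogeneous case
by Proposition~\ref{necessary}, and $N(D)\le N_2$ otherwise. For the converse,
apply Theorem~\ref{fixed}(1) and the next lemma with $\delta=D_*$.

\begin{lemma}\label{two}
Let $\delta>0$ and $0<p<1/2$. Give the full shift on two symbols the contraction
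ratios $p^{1/\delta}$ and $(1-p)^{1/\delta}$. This system is smooth, is not
homogeneous, and has dimension $\delta$. Its constant $N_1$ in \eqref{N12} tends
to infinity as $p\to0$.
\end{lemma}

\begin{proof}
Only the last claim needs proof. The quotient $\chi^+(s)/\bar\chi(s)$ depends
only on $p$ and $s/\delta$, so we may take $\delta=1$. Put
$$
\Lambda=\log\frac1p,\quad\lambda=\log\frac1{1-p},\quad x=(1-s)\Lambda,\quad
m(x)=\frac{e^x-1}{x}.
$$
Then $c_0=p\Lambda+(1-p)\lambda$, which is equivalent to $p\Lambda$ as $p\to0$.
Since $m$ is increasing and $\lambda\le\Lambda$,
$$
P(s)\le p^s+(1-p)^s-1\le(1-s)\,c_0\,m(x),\qquad\text{so}\qquad
\bar\chi(s)\le c_0m(x).
$$
We claim that there is an absolute constant $\gamma>0$ such that, for all small
$p$ and all $0\le s<1$,
\begin{equation}\label{claim}
\chi^+(s)/\bar\chi(s)\ge1+\gamma\sqrt x .
\end{equation}
The Bernoulli measure giving mass $t$ to the first symbol has
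$\chi=c_0+(t-p)(\Lambda-\lambda)\ge t\Lambda$. For this measure $\chi-h$ is the
relative entropy of $(t,1-t)$ with respect to $(p,1-p)$, and so is at most
$(t-p)^2/(p(1-p))$.

If $x\le1/100$, take $t=p(1+\sqrt x/2)$. Then $\chi-h\le px\le(1-s)\chi$, so
$\chi^+(s)\ge\chi\ge c_0(1+\sqrt x/4)$ for small $p$. Since $m(x)\le1+x$, the
quotient in \eqref{claim} is at least $1+\sqrt x/8$.

If $x\ge1/100$, use $\mu_s$, for which $t=pe^x/(p^s+(1-p)^s)$. This gives
$$
\frac{\chi^+(s)}{\bar\chi(s)}\ge
\frac{p\Lambda}{c_0}\cdot\frac1{p^s+(1-p)^s}\cdot\frac{x}{1-e^{-x}} .
$$
The last factor is at least $\max(x,1+x/2)$. For $x\le8$ the first two factors
tend to $1$ uniformly as $p\to0$, so the quotient is at least $1+1/400$ for
small $p$. For $x\ge8$ their product is at least $1/3$ for small $p$, so the
quotient is at least $x/3\ge1+\sqrt x/2$. This proves \eqref{claim}.

By concavity of the logarithm,
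$\log(1+\gamma\sqrt x)\ge\sqrt{1-s}\,\log(1+\gamma\sqrt\Lambda)$. Hence
$N_1\ge\frac12\log(1+\gamma\sqrt\Lambda)$, which tends to infinity.
\end{proof}

\section{Proofs of Theorems~\ref{one} and \ref{typical}}

\subsection{Proof of Theorem~\ref{one}}
If $D'(\alpha)=0$ at a point of a branch, then $R(\alpha,\beta)=\infty$ for any
higher $\beta\in G$, and $\kappa(D)=\infty$. Assume that this does not happen,
so that $D$ is strictly monotone on each branch. If $\alpha,\beta$ lie on one
branch, the two entries defining $R(\alpha,\beta)$ have product
$D'(\beta)/D'(\alpha)$ and quotient $\cro(\alpha,\beta)$. Therefore
\begin{equation}\label{Rcr}
2\log R(\alpha,\beta)=\log\frac{D'(\beta)}{D'(\alpha)}+|\log\cro(\alpha,\beta)| .
\end{equation}
Summing along a chain, we see that $e^{C^\pm/2}$ is the supremum of the
products of the chains in $I^\pm$. Hence $\max(C^-,C^+)\le2\log\kappa(D)$.

Now take any chain $\alpha_0,\dots,\alpha_n$. For $i<n$ the point $\alpha_i$ lies
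on one of the branches. We show that the product of the
$R(\alpha_i,\alpha_{i+1})$ with $\alpha_i\in I^-$ is at most $e^{C^-/2}$. Suppose
that $\alpha_i\in I^-$ and $\alpha_{i+1}\notin I^-$. Then $\alpha_{i+1}\ge m_0$
and $D'(\alpha_{i+1})\le0$, so
$$
R(\alpha_i,\alpha_{i+1})=\frac{D(\alpha_{i+1})-D(\alpha_i)}
{D'(\alpha_i)(\alpha_{i+1}-\alpha_i)}
\le\frac{D(\beta)-D(\alpha_i)}{D'(\alpha_i)(\beta-\alpha_i)}
$$
for every $\beta\in(\alpha_i,m_0]$ with $D(\beta)\ge D(\alpha_{i+1})$. If the chain
returns to $I^-$, take for $\beta$ its next point there. The right-hand side is
then at most $R(\alpha_i,\beta)$. Otherwise take $\beta=m_0$. The right-hand side
is then at most $\liminf R(\alpha_i,\beta')$ as $\beta'$ increases to $m_0$ in
$G$. In both cases the product under consideration is bounded by products of
chains in $I^-$, or by their limit. The same argument applies to $I^+$, and we
get $2\log\kappa(D)\le C^-+C^+$.

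Finally let $D$ be a spectrum and let $x$ be a point of a branch. For
$\alpha<\beta$ in $G$ on this branch, let $V(\alpha,\beta)$ be the supremum of the
left-hand side of \eqref{crit} over the subdivisions of $[\alpha,\beta]$ by
points of $G$. This function is finite and superadditive. Hence
$V(\alpha,\beta)\to0$ when $\alpha<\beta<x$ tend to $x$. Given $\eps>0$, fix
$\alpha<x$ such that $|\log\cro(\alpha,\beta)|\le\eps$ for all
$\beta\in G\cap(\alpha,x)$. As $\beta\to x$, the slope of $D$ on $[\alpha,\beta]$
has a non-zero limit. By \eqref{cr}, $\log|D'(\beta)|$ then stays bounded and
its limiting oscillation is at most $2\eps$. So $D'$ has a finite non-zero left
limit at $x$ along $G$, and likewise a right limit. Since $D$ is locally
Lipschitz, these limits are its one-sided derivatives. A function having
one-sided limits everywhere has only countably many jumps. \qed

\subsection{Proof of Theorem~\ref{typical}}
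For a non-degenerate compact interval $I$ with rational endpoints, let
$\mathcal A_I$ be the set of $\varphi$ such that $I\subset L_\varphi$ and
$\D_\varphi$ is concave and less than $\delta$ on $I$. Spectra are continuous
when $d=1$, so it suffices to show that each $\mathcal A_I$ is nowhere dense.
Fix $\varphi\in\mathcal A_I$ and $r>0$, and put $a(\mu)=\int\varphi\,d\mu$.

Choose a point $\alpha\in\inte I$ at which $\D_\varphi$ is differentiable, and a
measure $\mu_0$ attaining the maximum in \eqref{cvp}. Put $s=\D_\varphi(\alpha)$
and $p=\chi(\mu_0)\D_\varphi'(\alpha)$. Then $s<\delta$, and $s>0$ by
\eqref{segment}. By \eqref{support}, $h-s\chi\le p(a-\alpha)$ on $\M$. Since
$s<\delta$ we have $p\ne0$, and by symmetry we may assume $p>0$. The function
$$
f=\alpha+\frac{h-s\chi}{p}
$$
is affine and upper semi-continuous, with $f\le a$ and $f(\mu_0)=a(\mu_0)=\alpha$.

Mix $\mu_0$ with a small multiple of a measure for which $h=\delta\chi$. Then mix
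the result with much smaller multiples of two measures having different
exponents. We obtain $\mu^1,\mu^2$ with $h/\chi>s$ and
$\chi(\mu^2)<\chi(\mu^1)$, at which $a,\chi,h$ are as close as we wish to their
values at $\mu_0$. Apply (P2) to $\mu^2$ with $y=h(\mu^2)$, and to $\mu^1$ with
$y$ slightly below $s\chi(\mu^1)$. This gives ergodic $\nu_1,\nu_2$ such that,
with $s_i=h(\nu_i)/\chi(\nu_i)$ and $\alpha_i=f(\nu_i)$,
$$
s_1<s<s_2,\qquad\chi(\nu_2)<\chi(\nu_1),\qquad\alpha_i\in\inte I,\qquad
|\alpha_i-a(\nu_i)|<r .
$$
Here $\alpha_1<\alpha<\alpha_2$, and the segment from $(\alpha,s)$ to
$(\alpha_i,s_i)$ has slope $p/\chi(\nu_i)$. So $(\alpha,s)$ lies strictly below the
chord from $(\alpha_1,s_1)$ to $(\alpha_2,s_2)$.

Apply Lemma~\ref{select} to $F(\mu)=[f(\mu),\infty)$, and then (P3). We get a
continuous $\varphi'$ with $\|\varphi'-\varphi\|_\infty\le2r$, such that
$\int\varphi'\,d\mu\ge f(\mu)$ for all $\mu$ and $\int\varphi'\,d\nu_i=\alpha_i$.
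Let $\|\varphi''-\varphi'\|_\infty\le\zeta$, with $\zeta$ small. Then
$\D_{\varphi''}\ge s_i$ at some point within $\zeta$ of $\alpha_i$. Also, if
$\int\varphi''\,d\mu=\alpha-\zeta$ then $f(\mu)\le\alpha$, that is,
$h(\mu)\le s\chi(\mu)$. So $\D_{\varphi''}(\alpha-\zeta)\le s$. For small $\zeta$
these three inequalities show that $\varphi''\notin\mathcal A_I$. Hence
$\mathcal A_I$ is nowhere dense. \qed

\section{Proofs of the results in Section~\ref{geometric}}\label{geoproofs}

\subsection{Proof of Theorem~\ref{geo}}
The proofs of Proposition~\ref{necessary} and of Theorems~\ref{fixed} and
\ref{typical} apply to repellers. This gives (3), and the necessity in (1) and
(2). If $\delta<1$, the two ratios in Lemma~\ref{two} have sum less than $1$, so
they define an affine cookie-cutter. This proves (2).

It remains to prove the sufficiency in (1). Let $f(x)=3x$ on $\R/\mathbb Z$. Let
$X$ be the whole circle if $D_*=1$, and the set of points with ternary digits in
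$\{0,1\}$ if $D_*<1$. Proposition~\ref{free} provides $\varphi$ and $\psi<0$ on
$X$. The pressure of $\psi$ on $X$ is zero in the first case and negative in the
second.

In the second case we extend $\psi$ to a negative continuous function on the
circle with zero pressure. Let $\psi_1$ be any negative continuous extension.
By upper semi-continuity of entropy, the pressure of
$\psi_1-n\dist(\cdot,X)$ tends to that of $\psi$ on $X$, so it is negative for
large $n$. Since $X$ is Lebesgue null, the pressure of
$\psi_1\max(1-n\dist(\cdot,X),1/n)$ is positive for large $n$. A suitable convex
combination of these two extensions has zero pressure.

In both cases, let $\nu$ be a probability eigenmeasure of the dual of the
transfer operator of $\psi$ on the circle. Its eigenvalue is the exponential of
the pressure, which is $1$. Thus
$\nu(f(E))=\int_Ee^{-\psi}\,d\nu$ whenever $f$ is injective on $E$. Since
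$\psi<0$, the measure $\nu$ has no atom. Since every arc has an iterate covering
the circle, $\nu$ has full support. So $\Gamma(x)=\nu([0,x])$ defines a
homeomorphism of the circle. The map $g=\Gamma f\Gamma^{-1}$ is $C^1$ and
expanding, with $g'\circ\Gamma=e^{-\psi}$. The set $J=\Gamma(X)$ is either the
circle or a cookie-cutter with two branches. By \eqref{cvp}, the spectrum of
$\varphi\circ\Gamma^{-1}$ on $(J,g)$ is $D$. \qed

\subsection{Proof of Corollary~\ref{shapes}}
(1) Choose disjoint intervals $I_n=[x_n,x_n+\ell_n]\subset(0,1)$, with $\ell_n$
proportional to $1/(n\log^2(n+1))$. Choose a smooth function $b:\R\to[0,1]$
supported in $(0,1)$, with integral $1/2$. Define $D$ by $D(0)=0$ and
$$
D'(\alpha)=1+\sum_{n\ge1}\frac1n\,b\Big(\frac{\alpha-x_n}{\ell_n}\Big).
$$
Then $D'$ is $\theta$-H\"older for all $\theta<1$, and $1\le D'\le2$. These bounds
give weak concavity, with weight $2$ at the higher point and $1$ at the lower
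one. But $\cro(x_n,x_n+\ell_n)=(1+\frac1{2n})^2$, so the left-hand side of
\eqref{crit} is unbounded while the right-hand side is bounded.

(2) The function $W(\alpha)=\sum_{n\ge0}2^{-n}\cos(2^n\pi\alpha)$ has a finite
derivative at no point \cite{Ha}. Consider an interval of length $\ell\le1$.
Estimating term by term, the oscillation of $W$ on it is $O(\sqrt\ell)$, and the
difference between the mean of $W$ and the mean of its two endpoint values is
$$
O\Big(\sum_n2^{-n}\min(4^n\ell^2,1)\Big)=O(\ell).
$$
For $0<\eps\le1/4$, let $D$ be the multiple of $\int_0^\alpha(1+\eps W)$ on
$[0,1]$ with $D(1)=\delta$. The arithmetic and geometric means of the two
endpoint values of $1+\eps W$ differ by $O(\eps^2\ell)$. Hence
$|\log\cro(\alpha,\beta)|=O(\eps|\beta-\alpha|)$. By \eqref{Rcr}, the logarithm of
the product of a chain is at most $O(\eps\sqrt{1-\alpha_0})$. Since
$D'\ge\delta/3$, we get $N(D)=O(\eps)$. So for small $\eps$,
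Theorem~\ref{fixed} gives $D=\D_\varphi$ for a continuous $\varphi$.

Let $\varphi_j$ be H\"older functions converging uniformly to $\varphi$. By
\eqref{lip}, their spectra are uniformly Lipschitz on each compact subset of
$(0,1)$, for large $j$. By \eqref{cvp}, each value of one of the functions
$\D_{\varphi_j}$, $D$ is at most a value of the other at distance at most
$\|\varphi_j-\varphi\|_\infty$. Hence $\D_{\varphi_j}\to D$ on $(0,1)$. Now $D$ is
neither convex nor concave on any interval, being nowhere twice
differentiable. So for large $j$, the function $\D_{\varphi_j}$ is neither convex
nor concave on each of $n$ given disjoint intervals. It is analytic \cite{BS},
so it has an inflection point in each of them.

(3) By compactness, the Hessian of $e^{-\lambda D}$ is positive definite on $L$
for large $\lambda$, as in \cite{Fe}. So $D$ is admissible and attains its maximum
at a single point. Let $\alpha,\beta\in G$ with $s=D(\alpha)<s'=D(\beta)$, and put
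$\vartheta(t)=-e^{-\lambda t}$. The concavity of $\vartheta\circ D$ gives
$$
\vartheta'(s')\nabla D(\beta)\cdot(\beta-\alpha)\le\vartheta(s')-\vartheta(s)\le
\vartheta'(s)\nabla D(\alpha)\cdot(\beta-\alpha).
$$
The middle term lies between $\vartheta'(s')(s'-s)$ and $\vartheta'(s)(s'-s)$.
Hence $R(\alpha,\beta)\le e^{\lambda(s'-s)}$, and $N(D)\le\lambda\sqrt{D_*}$.
Theorems~\ref{smooth} and \ref{geo}(2) complete the proof. \qed

\end{document}
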